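# Asymmetric Optimal Velocity Models and Multiple Asymptotic Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully developed jam in the Optimal Velocity Model traces a closed curve on the headway-velocity plane, the asymptotic trajectory. Nakanishi, Itoh, Igarashi and Bando obtained it for three symmetric piece-wise linear OV-functions, and concluded that it is determined by the OV-function and the sensitivity $a$. We factorize their Rondo equation and remove the assumption of symmetry. For a step between two arbitrary slopes we obtain the global parameters in closed form for every $a$. For every piece-wise linear sigmoid we obtain finite equations for these parameters, and all coefficients of the forward-in-time expansion, which had been left open. We then prove that uniqueness fails in general. It fails for every piece-wise linear sigmoid with unequal outer slopes. There is also a bounded real-analytic sigmoid with three asymptotic trajectories at one sensitivity, two of which join linearly stable flows. For every bounded sigmoid, on the other hand, uniqueness holds at small $a$.

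## 1 Introduction

Traffic on a single lane can jam without any bottleneck. One of the simplest microscopic models with this property is the Optimal Velocity Model (OV-model) [1],
$$\ddot x_n=a\{V(\Delta x_n)-\dot x_n\},\qquad \Delta x_n=x_{n-1}-x_n. \tag{1}$$
Here $x_n$ is the position of the $n$-th vehicle, $a$ is the sensitivity and $V$ is the OV-function. A homogeneous flow is linearly stable for $V'<a/2$ and unstable for $V'>a/2$. An unstable flow is observed to separate into free and congested regions. Each vehicle then repeats the motion of its predecessor after a delay $T$, and the pattern moves backward with a velocity $v_B$.

This pattern has been studied near the critical point by Komatsu and Sasa [2], and through Hopf bifurcation by Gasser, Sirito and Werner [3]. Sugiyama and Yamada [4] solved the model for a step function. Nakanishi, Itoh, Igarashi and Bando [5] reduced (1) to one difference-differential equation, the Rondo equation. They introduced the asymptotic trajectory, which describes infinitely long regions, and obtained it for three symmetric piece-wise linear functions. Recently Ikeda and Miyaji [6] constructed fronts, pulses and periodic waves for smooth functions sufficiently close to a step.

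A central conclusion of Ref. [5] is that $V$ and $a$ determine the asymptotic trajectory, and hence $T$ and $v_B$. The same was expected there for asymmetric functions, and it is also the usual reading of simulations [7]. The authors of Ref. [5] further asked how to find the solution forward in time, where infinitely many unknown coefficients appear.

In this paper we treat asymmetric functions and test this conclusion. We solve the piece-wise linear sigmoid models, including the forward expansion (Theorems 1 and 2). We derive an identity which shows that a vehicle leaves a cusp of the trajectory at a higher exponential rate than it approaches it (Theorem 3). From this identity we prove that $V$ and $a$ do not in general determine the asymptotic trajectory, even when $V$ is smooth and both end states are stable (Theorems 4 and 5). They do determine it when $V$ is bounded and $a$ is small (Theorem 6).

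Section 2 sets up the problem, and section 3 factorizes the Rondo equation. The solvable models are treated in section 4, and the cusps and the multiplicity in section 5. Section 6 summarizes the results and the remaining questions. Two proofs are placed in the appendices.

## 2 Repetitive Pattern in OV-Model

We call $V:\mathbb R\to\mathbb R$ a *sigmoid* if it is nondecreasing and Lipschitz, convex to the left of some point and concave to the right of it, and if
$$f_*=\sup V'>\max(f_-,f_+),\qquad f_\pm=V'(\pm\infty).$$
Piece-wise linear functions have finitely many pieces.

The repetitive pattern of Ref. [5] is
$$x_{n-1}(t)=x_n(t+T)+v_BT. \tag{2}$$
We measure time in units of $T$ and put
$$u=\Delta x_n,\qquad v=T(\dot x_n+v_B),\qquad W=T(V+v_B),\qquad \rho=aT.$$
The Rondo equation then reads
$$\frac1\rho v'+v=W(u),\qquad u(t)=\int_0^1v(t+x)\,dx. \tag{3}$$
Homogeneous flows are the zeros of $W(u)-u$.

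An *asymptotic trajectory* is a pair of monotone solutions with the same parameters. One is an accelerating front from a zero $C$ to a zero $F>C$, and the other is a decelerating front from $F$ to $C$. Time translates are identified. We call $C$ and $F$ the cusps, and call a cusp *stable* if $V'<a/2$ there. The reflection $(u,v,W)\mapsto(-u,-v,-W(-\,\cdot))$ exchanges the two fronts and the two cusps.

Put $y=v'$ and $w=u'$. Then
$$\frac1\rho y'+y=W'(u)w,\qquad w(t)=\int_0^1y(t+x)\,dx. \tag{4}$$
On a front, $e^{\rho t}|y|$ and $e^{\rho t}|w|$ are therefore nondecreasing, and $|w|\ge e^{-\rho}|y|$. Equation (3) also gives
$$W(u)-u=\frac{d}{dt}\Big[\frac{v(t)}\rho-\int_0^1(1-x)v(t+x)\,dx\Big]. \tag{5}$$

**Lemma 1.** *Consider a bounded nondecreasing solution. If $W(u)-u$ is nonnegative and not identically zero on a left half-line, then $\rho<2$. If it is nonpositive and not identically zero on a right half-line, then $\rho>2$.*

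*Proof.* Let $Z$ be the limit of $v$ at the infinite end, and let $t$ be the finite end. Integrate (5) and use $\int_0^1(1-x)v(t+x)dx\ge v(t)/2$. In the first case $(v(t)-Z)/\rho>(v(t)-Z)/2$. In the second $(Z-v(t))/\rho<(Z-v(t))/2$. ∎

We need two identities for a whole asymptotic trajectory. Let $\sum$ denote the sum over its two fronts, and put
$$R(r)=\sum\int y(t)y(t+r)\,dt,\qquad 0\le R(r)\le R(0).$$
Multiply (5) by $w$, integrate and sum. The left side cancels between the fronts. On the right we use
$$\int_0^1\!\!\int_0^1(1-x)R(x-x')\,dx\,dx'=\int_0^1(1-r)R(r)\,dr,$$
which follows from the substitution $(x,x')\mapsto(1-x,1-x')$. We obtain
$$\int_0^1\Big(\frac1\rho-1+r\Big)R(r)\,dr=0. \tag{6}$$
Multiplying (4) by $y$ gives in the same way
$$\int_0^1\big(R(0)-R(r)\big)dr=\sum\int_C^F(W'(u)-1)|y|\,du. \tag{7}$$

By (6), $\rho=\int_0^1R\big/\int_0^1(1-r)R>1$. Let $Y_i$ be the integrals of $|y|$ over consecutive intervals of length $1/2$, for both fronts. Then $2\int_0^1R\le5\sum_iY_i^2$ and $2\int_0^1(1-r)R\ge\frac12\sum_iY_i^2$. Hence $1<\rho\le10$, a crude bound that is enough here. Since $|1/\rho-1+r|\le1$, equations (6) and (7) imply
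$$\Big|\frac1\rho-\frac12\Big|R(0)\le\sum\int_C^F(W'-1)|y|\,du,\qquad \sum\int_C^F|y|\,du=\int_0^1R\le R(0). \tag{8}$$

The function $W(u)-u$ must change sign on $[C,F]$. Otherwise Lemma 1 and the reflection would give both $\rho<2$ and $\rho>2$, unless the function vanished identically, in which case (7) gives $y=0$. For a sigmoid there are thus exactly three zeros $C<S<F$, with $W'<1$ near $C$ and $F$. In particular $\max f_\pm<1/T<f_*$.

The converse holds as well. It is an adaptation of the theory of bistable nonlocal fronts [8,9], and we use it as a tool. A proof is given in appendix A.

**Proposition.** *Let $V$ be a sigmoid and let $\max f_\pm<1/T<f_*$. There is exactly one asymptotic trajectory with delay $T$. Its sensitivity $a(T)$, its velocity $v_B$ and its cusps depend continuously on $T$, and on $V$ under locally uniform convergence.*

The right side of the first inequality in (8) is at most $(Tf_*-1)R(0)$. Therefore
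$$a(T)\to2f_*\qquad(T\downarrow1/f_*). \tag{9}$$
The question of uniqueness is now whether $a(T)$ is monotone.

## 3 Factorized Rondo Equation

Write $D=d/dt$. For a function $g$ on $[0,1]$ put $\hat g(s)=\int_0^1g(x)e^{sx}dx$, so that $\hat g(D)\xi(t)=\int_0^1g(x)\xi(t+x)dx$. At a cusp where $W$ has slope $p=1-\eta\in[0,1)$, the characteristic function of (3) is
$$\Delta(s)=1+\frac s\rho-pE(s),\qquad E(s)=\frac{e^s-1}{s}. \tag{10}$$
If $W$ has a bend at the cusp, we use the slope on the side of $[C,F]$.

For $p>0$, $\Delta$ is strictly concave on the real line and has two simple real zeros $-\alpha<0<\gamma$, with $\alpha<\rho$. In the notation of Ref. [5], $\alpha=\gamma_{\rm in}T$ and $\gamma=\gamma_{\rm out}T$. For $p=0$ the only zero is $-\alpha=-\rho$.

We divide out these zeros by the rule
$$\frac{\hat g(s)-\hat g(s_0)}{s-s_0}=\int_0^1e^{sx}\int_x^1g(r)e^{s_0(r-x)}dr\,dx. \tag{11}$$
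This is the Wiener–Hopf factorization familiar from random walks and ruin theory [10,11]. It gives
$$\Delta(s)=(s+\alpha)P(s),\qquad P(s)=\frac1\rho-\hat q(s)=(\gamma-s)\hat k(s), \tag{12}$$
where the last form is for $p>0$, and
$$q(x)=p\int_0^{1-x}e^{-\alpha r}dr,\qquad k(x)=\int_0^{1-x}q(x+r)e^{\gamma r}dr.$$
For $p>0$ both kernels are positive and strictly decreasing on $[0,1)$. Since $P(0)=\eta/\alpha>0$, we have $\rho\hat q(0)<1$. Hence $P(D)$ has the positive inverse $\rho\sum_{i\ge0}(\rho\hat q(D))^i$ on bounded functions, on the line or on a right half-line.

**Lemma 2.** *Suppose $W(u)=Z+p(u-Z)$ on an interval adjacent to a cusp $Z$.*

*(a) If a bounded solution has its headway in this interval for $t\ge0$, then $v-Z$ is a multiple of $e^{-\alpha t}$ for $t\ge0$.*

*(b) If it has its headway in this interval for $t\le0$, then it satisfies the closing condition*
$$v(0)-Z=\rho\int_0^1q(x)\,(v(x)-Z)\,dx. \tag{13}$$
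*Conversely, monotone Lipschitz data on $[0,1]$ which satisfy (13) continue backward, under the linear equation, monotonically to $Z$.*

*Proof.* The equation is $(D+\alpha)P(D)(v-Z)=0$. In (a) we invert $P(D)$. In (b), $P(D)(v-Z)$ is a bounded multiple of $e^{-\alpha t}$ on $t\le0$, so it vanishes.

Conversely, (13) implies $v-Z=\rho\hat q(D)(v-Z)$ for all $t\le0$, and thus $y=\rho\hat q(D)y$. The kernel is nonnegative, so the sign of $y$ is preserved backward. Its mass is less than one, so $v\to Z$. ∎

Thus (13) replaces the condition at $t=-\infty$ by a condition on one finite interval.

## 4 Piece-wise Linear Models without Symmetry

### 4.1 Step with Two Slopes

We begin with
$$V(h)=\begin{cases}V_1+f_-(h-h_0)&(h<h_0),\\ V_1+V_0+f_+(h-h_0)&(h>h_0),\end{cases} \tag{14}$$
where $V_0>0$ and $f_\pm\ge0$. This is the limit of a sigmoid with three pieces as the middle slope becomes infinite. We measure $u$, $v$ and $W$ from $h_0$. As for a sigmoid, we require $C<0<F$ and $\eta_\pm=1-Tf_\pm>0$. The subscripts $\pm$ mark the quantities of section 3 for $p_\pm=Tf_\pm$.

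**Theorem 1.** *For $f_-\ne f_+$, the asymptotic trajectories of (14) correspond one to one to the solutions $T$ of*
$$\frac{\eta_+}{\alpha_+^2}=\frac{\eta_-}{\alpha_-^2}. \tag{15}$$
*For $f_-=f_+$ the condition is $d(\eta/\alpha^2)/d\alpha=0$, where $\eta(\alpha)=1-(1-\alpha/\rho)/E(-\alpha)$ at fixed $\rho$. In both cases*
$$F=\frac{TV_0\,\alpha_+}{\eta_+(\alpha_++\alpha_-)},\qquad C=-\frac{TV_0\,\alpha_-}{\eta_-(\alpha_++\alpha_-)},\qquad v_B=\frac{h_0+\eta_-C}{T}-V_1. \tag{16}$$

*Proof.* Let the accelerating front cross the step at $t=0$. By Lemma 2(a),
$$u=F(1-e^{-\alpha_+t}),\qquad v=F-\frac{Fe^{-\alpha_+t}}{E(-\alpha_+)}\qquad(t\ge0).$$
By Lemma 2(b), this extends to a front from $C$ exactly when
$$(F-C)P_-(0)=F\,\frac{P_-(-\alpha_+)}{E(-\alpha_+)}.$$
We have $P_-(0)=\eta_-/\alpha_-$ and $\Delta_-(-\alpha_+)=(\eta_--\eta_+)E(-\alpha_+)$. This condition and its analogue for the decelerating front therefore become
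$$(F-C)\frac{\eta_-}{\alpha_-}=Fd,\qquad (F-C)\frac{\eta_+}{\alpha_+}=-Cd,\qquad d=\frac{\eta_--\eta_+}{\alpha_--\alpha_+}. \tag{17}$$
For equal slopes $d=\eta'(\alpha)$.

The sum of the two conditions is $\eta_-/\alpha_-+\eta_+/\alpha_+=d$. Clearing denominators gives (15), and for equal slopes it gives the derivative condition. Once this holds, (17) is equivalent to $F\alpha_+=-C\alpha_-$. Finally $W(0-)=\eta_-C$ and $W(0+)=\eta_+F$ differ by $TV_0$, which gives (16). ∎

In two cases we can count the solutions exactly. Let $\rho_0=1.59362\ldots$ be the positive root of $\rho=2(1-e^{-\rho})$.

*Equal slopes, $f_\pm=f$.* The condition gives the parametrization
$$fT=p=2E(\alpha)-e^\alpha,\qquad \frac1{aT}=\frac{\alpha^2+\alpha(e^\alpha-1)-4(\cosh\alpha-1)}{\alpha^3}, \tag{18}$$
with $0<\alpha\le\rho_0$. The value $\alpha=\rho_0$ is the case $f=0$, $aT=\rho_0$ of Ref. [4]. Expanding (18),
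$$p=1-\sum_{n\ge2}\frac{n-1}{(n+1)!}\alpha^n,\qquad \frac1\rho=\frac12+\sum_{n\ge2}r_n\alpha^n,\qquad 0\le r_n\le\frac1{(n+2)!}.$$
Hence $(p/\rho)'\le p'/2+(1/\rho)'<0$, and $f/a=p/\rho$ decreases from $1/2$ to $0$. There is exactly one asymptotic trajectory for $a>2f$, and none otherwise.

*One flat side, $f_-=0$ and $f_+=f>0$.* Now $\alpha_-=\rho$ and $\eta_-=1$. With $\alpha=\alpha_+$ and $x=\alpha/\rho$, equation (15) says $\eta_+=x^2$. Together with $\Delta_+(-\alpha)=0$ it gives
$$x=\frac{\alpha}{1-e^{-\alpha}}-1,\qquad fT=1-x^2,\qquad \frac fa=(1-x^2)\,\frac x\alpha\qquad(0<\alpha<\rho_0). \tag{19}$$
The function $x$ is increasing and convex, so $1-x^2$ is strictly concave. The factor $x/\alpha=\frac12+\frac12(\coth\frac\alpha2-\frac2\alpha)$ is concave, by the concavity of the Langevin function. Thus $f/a$ is strictly log-concave in $\alpha$.

It begins as $\frac12+\frac{\alpha}{12}+O(\alpha^2)$, rises to a maximum $f/a_{\min}\approx0.512$, and falls to zero. There is therefore one asymptotic trajectory for $a\ge2f$ and for $a=a_{\min}$, and none for $a<a_{\min}$. For $a_{\min}<a<2f$ there are exactly two.

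### 4.2 General Piece-wise Linear Model

Let $V$ be any piece-wise linear sigmoid, and let $W(u)-u$ have three zeros. Let $A$ and $B$ be the first and last bends in $(C,F)$. By Lemma 2(a), an accelerating front is a known exponential after it passes $B$.

We continue it backward step by step, as in Ref. [5]. On a piece of slope $p$ the equation is $v''/\rho+v'+pv=pv(t+1)$. Its right side is already known, so every step produces an exponential polynomial. A finite time interval requires finitely many steps.

**Theorem 2.** *The accelerating front exists if and only if this continuation reaches $u=A$ with $v$ monotone, and satisfies (13) with $Z=C$ when that moment is taken as $t=0$.*

*Suppose it exists and the slope $p=1-\eta$ at $C$ is positive. Put*
$$N(t)=W(u(t))-C-p(u(t)-C),\qquad \nu(s)=\int_{[0,\infty)}e^{-st}dN(t).$$
*Then, for $t\le0$,*
$$v(t)=C+\sum_{\Delta(s)=0,\ {\rm Re}\,s>0}\frac{\rho\,\nu(s)}{s^2+(\rho-2)s-\rho\eta}\,e^{st}, \tag{20}$$
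*with absolute and uniform convergence. The decelerating front is obtained by reflection.*

*Proof.* The first statement is Lemma 2.

For the second, note that $\Delta(D)(v-C)=N$. The function $N$ vanishes for $t<0$ and has bounded variation. Comparison with $e^{\gamma t}$ in the equation $v-C=\rho\hat q(D)(v-C)$ gives $v-C=O(e^{\gamma t})$ as $t\to-\infty$. Also $|\rho\hat q(s)|<1$ for ${\rm Re}\,s<\gamma$, so $\Delta$ has no zero with $0<{\rm Re}\,s<\gamma$. On a vertical line in this strip, Laplace inversion gives
$$v(t)-C=\frac1{2\pi i}\int\frac{\nu(s)e^{st}}{s\Delta(s)}\,ds,\qquad s\Delta(s)=\frac{s^2}\rho+s+p-pe^s.$$

Close the contour to the right along ${\rm Im}\,s=\pm2\pi n$ and ${\rm Re}\,s=n$. On the horizontal sides $e^s>0$, so the real part of $s\Delta$ is below a negative multiple of $n^2$. On the vertical side $pe^s$ dominates. Since $\nu$ is bounded, these sides contribute nothing as $n\to\infty$.

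At a zero of $\Delta$ we have $(s\Delta)'=-\{s^2+(\rho-2)s-\rho\eta\}/\rho$. This quadratic has only real roots, and $\gamma$ is simple. All enclosed poles are therefore simple, and the residues give (20). The coefficients are $O(|s|^{-2})$, and they are summable because $\Delta$ is entire of order one. ∎

The two closing conditions are two finite equations for $T$ and $v_B$. Formula (20) supplies the coefficients sought in section 6 of Ref. [5]. The same proof applies to the model (14), where (15) and (16) give simply
$$\nu(s)=TV_0\,\frac{s+\alpha_-}{s+\alpha_+}.$$

## 5 Cusps and Multiple Trajectories

We now show that the two solutions of (19) are an instance of a general phenomenon.

### 5.1 An Identity for the Exponents

Let $V$ be any sigmoid, and consider an asymptotic trajectory with slope $p=1-\eta>0$ at $F$. Define
$$\Phi(u)=F+p(u-F)-W(u),\qquad \phi(t)=\Phi(u(t)),\qquad \Omega(r)=\sum\int(\phi(t+r)-\phi(t))^2dt. \tag{21}$$
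On $[C,F]$ the derivative $\Phi'=p-W'$ changes sign at most once, from positive to negative. The end values are $\Phi(C)=\eta(F-C)>0$ and $\Phi(F)=0$. Thus $\phi\ge0$ on each front, and its superlevel sets are nested intervals.

It follows that $\Omega$ is nondecreasing for $r\ge0$. To see this, write $\phi$ as the integral of the indicators of these intervals and expand the square. A pair $I'\subset I$ contributes the measure of those $t$ for which one of $t$, $t+r$ lies in $I'$ and the other outside $I$. This measure is the sum of $\min\{(r-l)_+,|I'|\}$ over the finite ends of $I$, where $l$ is the distance from that end to $I'$. Each term is nondecreasing in $r$.

Put $\kappa=E(-\alpha)/\hat k(-\alpha)$. By (11),
$$E(s)-\kappa\hat k(s)=(s+\alpha)\hat\jmath(s),\qquad j(x)=\int_x^1(1-\kappa k(r))e^{-\alpha(r-x)}dr.$$
Since $1-\kappa k$ is strictly increasing and $j(0)=j(1)=0$, we have $j>0$ on $(0,1)$. The operator $\hat\jmath(D)P(D)^{-1}$ therefore has an integrable kernel $\zeta\ge0$ on $(0,\infty)$, with $\zeta\ge\rho j$ on $(0,1)$.

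**Theorem 3.** *With $z=\hat k(D)(v-F)$,*
$$\kappa(\gamma-\alpha)\sum\int z'^2\,dt=\frac12\int_0^\infty\zeta(r)\,d\Omega(r)>0. \tag{22}$$
*Consequently $\gamma_{\rm out}>\gamma_{\rm in}$ at every cusp where the slope of $V$ is positive.*

*Proof.* We have $\Delta(D)(v-F)=-\phi$. By (12) this is
$$-z''+(\gamma-\alpha)z'+\alpha\gamma z=-\phi.$$
Multiply by $\kappa z'$, integrate and sum. The boundary terms cancel, and $\sum\int\phi w\,dt=0$. Hence the left side of (22) equals $\sum\int\phi\,(w-\kappa z')dt$. On the other hand,
$$w-\kappa z'=\hat\jmath(D)(D+\alpha)y=-\int_0^\infty\zeta(r)\phi'(t+r)\,dr.$$
Since $\sum\int\phi\phi'dt=0$, we have $\Omega'(r)=-2\sum\int\phi(t)\phi'(t+r)dt$. This proves the equality.

The right side is positive because $\Omega(0)=0<\Omega(1/2)$. The cusp $C$ is treated by reflection. ∎

### 5.2 Unequal Outer Slopes

**Theorem 4.** *Let $V$ be a piece-wise linear sigmoid with $f_-\ne f_+$, and put $f=\max f_\pm$. As $T\uparrow1/f$, the sensitivity $a(T)$ tends to $2f$ from below. Hence $a_{\min}=\min a(T)<2f$, and every $a\in(a_{\min},2f)$ has at least two asymptotic trajectories.*

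*Proof.* By reflection we may take $f=f_+$. The letters $K$ and $c$ denote positive constants that depend only on $V$.

Let $B$ be the last bend, and let $\ell$ be the affine function equal to $V$ beyond $B$. For $T$ near $1/f$ the slope of $W$ just before $B$ exceeds one, so $F>B$. Then $p=Tf\to1$ and $\Phi=T(\ell-V)$. Because $f_-<f$, the function $\Phi$ is positive exactly on a bounded interval $(C_0,B)$. Put $m=\eta(F-C)$. Since $\Phi(C)=m>0$, we have $C_0<C<B$.

*Step 1: the acceleration is bounded.* First let $u\le B$. On the accelerating front $y\le\rho(W(B)-C)\le K$. On the decelerating front $|y|\le\rho(v-C)$. This implies $u-C\ge e^{-\rho}(v-C)$, so again $|y|\le K$.

The maximum of $|y|$ cannot occur where $u>B$, because (4) would give $\max|y|\le p\max|y|$. So $|y|\le K$ everywhere. Let $t_B$ be the time at which the accelerating front passes $B$. With Lemma 2(a) we obtain
$$|w|\le K,\qquad R(0)\le K(F-C),\qquad \alpha(F-B)=w(t_B)\le K. \tag{23}$$

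*Step 2: $\rho\to2$.* Let $\rho\to\rho_\infty$ along a sequence. For $p=1$ we have $\Delta(0)=0$ and $\Delta'(0)=1/\rho-1/2$. If $\rho_\infty>2$, then $\gamma\to0$ while $\alpha$ has a positive limit, contrary to Theorem 3.

Suppose $\rho_\infty<2$, so that $\alpha\to0$. Since $W'<1$ beyond $B$, inequality (8) and Step 1 show that $R(0)$ is bounded. But $R(0)\ge\int w^2dt\ge w(t_B)^2/(2\alpha)$, so $w(t_B)\to0$. From $\eta=\alpha\gamma\hat k(0)$ and (23) we get $m\to0$. Thus $W(u)-u$ tends to $-\Phi(u)$ on bounded sets, and $C\to C_0$.

Translate the accelerating front so that $u(0)=(C_0+B)/2$. Since $e^{\rho t}w$ is nondecreasing and $w(t_B)\to0$, we have $t_B\to\infty$. A subsequence converges to a nondecreasing solution with $C_0\le u\le B$. Along it $W(u)-u\le0$, with strict inequality at $t=0$. Lemma 1 gives $\rho_\infty>2$, a contradiction.

Therefore $\rho\to2$ and $a\to2f$. It follows that $\alpha,\gamma\to0$, and by (23) that $m\le K\gamma\to0$. We also have $\kappa\to6$ and the uniform limits
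$$k(x)\to\tfrac12(1-x)^2,\qquad j(x)\to(1-x)-(1-x)^3.$$

*Step 3: the right side of (22) is at least $c$.* Fix a closed subinterval of $(C_0,B)$ on which $\Phi$ is affine with nonzero slope. While the decelerating front crosses it,
$$|y|=\rho(v-W(u))\ge\rho(u-W(u))\ge\rho(\Phi(u)-m)\ge c.$$
So $c\le|w|\le K$ there, and $\phi$ is monotone with $|\phi'|\ge c$ for a time at least $c$. This gives $\Omega(r_0)\ge c$ for a fixed small $r_0$, and hence $\Omega(1/2)\ge c$.

The variation of $\phi$ is bounded, so $\Omega(r)\le Kr$. We can therefore fix $r_1>0$ with $\Omega(1/2)-\Omega(r_1)\ge c$. On $[r_1,1/2]$ we have $\zeta\ge\rho j\ge c$, and the claim follows.

*Step 4: conclusion.* Young's inequality gives $\sum\int z'^2\le\hat k(0)^2R(0)$. By (22) and (23), $\gamma-\alpha\ge c/(F-C)$. Differentiating (12) at zero gives
$$\frac1\rho-\frac p2=(\gamma-\alpha)\hat k(0)+\alpha\gamma\hat k'(0)\ge\frac c{F-C}.$$
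We have $p^2\ge1-2m/(F-C)$ and $m\to0$. Hence, for $T$ near $1/f$,
$$\frac{2f}{a(T)}=\frac{2p}\rho\ge1+\frac c{F-C}. \tag{24}$$
Thus $a(T)$ approaches $2f$ from below, and $F\to\infty$. At the other end of its interval $a(T)\to2f_*>2f$ by (9). Continuity completes the proof. ∎

### 5.3 Stable Cusps

The multiple trajectories of Theorem 4 have $a<2f$, so one of their cusps is unstable. Ref. [5] requires both cusps to be stable. We meet this requirement by imposing a maximum velocity.

**Theorem 5.** *Let $V$ be a piece-wise linear sigmoid with $f_-<f_+=f$, in which only the last piece has slope $f$. Put $V_L=\min\{V,V(L)\}$. For all large $L$ there is an open interval of sensitivities at which $V_L$ has at least three asymptotic trajectories. At least two of them have both cusps stable.*

*The same conclusion holds for some bounded, strictly increasing, real-analytic sigmoid.*

*Proof.* Let $a_L(T)$ be the sensitivity function of $V_L$. Let $T_1<1/f$ be the last delay at which the trajectory of $V$ has $F=L$. It exists for large $L$, and $T_1\to1/f$. This trajectory also belongs to $V_L$. So $a_L(T_1)\to2f$, and by (24)
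$$a_L(T_1)\le2f-c/L. \tag{25}$$
We compare it with the trajectory of $V_L$ at
$$T_2=(1+\lambda)/f,\qquad \lambda=L^{-5/4}.$$

At $T_2$ the function $W(u)-u$ has slope $\lambda$ on $(B,L)$ and is positive at $L$. Extending this line back to $C$ gives $T_2(\ell-V)(C)\ge-\lambda(L-C)$. The function $\ell-V$ falls linearly at $-\infty$, and $\lambda L\to0$. Hence $C$ is bounded below. As in Step 1 above, $|y|\le K$ wherever $u\le B$. Inequality (8) now gives
$$\Big|\frac1\rho-\frac12\Big|\le\lambda+\frac K{R(0)}. \tag{26}$$

We bound $R(0)$ from below twice. On the accelerating front $y\ge\rho(W(u)-u)_+$, and on the decelerating front $|y|\ge\rho(u-W(u))_+$. By (8),
$$R(0)\ge\int_B^L|W(u)-u|\,du\ge\frac\lambda4(L-B)^2.$$
Thus $\rho-2=O(L^{-3/4})=o(\sqrt\lambda)$.

Consequently, with $p=1+\lambda$ in (10), $\Delta(\sqrt\lambda\,\sigma)/\lambda$ tends to $-1-\sigma^2/6$ locally uniformly in $\sigma$. By Hurwitz's theorem $\Delta$ has a zero $\mu+i\omega$ with $\omega\sim\sqrt{6\lambda}$.

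We claim that the accelerating front spends a time at most $\pi/\omega$ in $(B,L)$. Otherwise we may assume that $u\in(B,L)$ on $[0,\pi/\omega]$. There $y>0$ and $\Delta(D)y=0$. Let $\theta$ be the largest number for which
$$\xi=y-\theta e^{\mu t}\sin\omega t\ge0\quad\text{on }[0,\pi/\omega].$$
Then $\xi\ge0$ also on the following unit interval, because the sine is negative there. Let $t_0$ be the last zero of $\xi$ in $(0,\pi/\omega)$. We have $\xi(t_0)=\xi'(t_0)=0$, so the equation gives $\int_{t_0}^{t_0+1}\xi=0$. This contradicts the choice of $t_0$.

The Cauchy–Schwarz inequality now gives the better bound
$$R(0)\ge\int w^2dt\ge\frac\omega\pi(L-B)^2\ge cL^{11/8}.$$
By (26), $a_L(T_2)=2f+O(L^{-5/4})$. Together with (25), this shows $a_L(T_1)<a_L(T_2)$ for large $L$.

At the left end of its interval $a_L\to2f_*>2f$. At the right end $a_L\to2f_-<2f$. This follows from Theorem 4 if $f_->0$, and from $\rho\le10$ if $f_-=0$. Every value between $a_L(T_1)$ and $a_L(T_2)$ is therefore taken at least three times, and at least twice with $T>T_1$.

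For $T>T_1$ the trajectory of $V_L$ has $F>L$. Otherwise it would be a trajectory of $V$ with $F\le L$, contrary to the choice of $T_1$. Thus $V_L'(F)=0$. At the other cusp $V'(C)<1/T_1$. There are finitely many slopes and $1/T_1\to f$, so $V'(C)$ is one of the slopes strictly below $f$. Since $a\to2f$, both cusps are stable for large $L$.

For the last statement, take $V$ with the three slopes $0,f_*,f$, and fix a large $L$. Choose $T_0<T_1<T_1'<T_2<T_3$ so that $a_L(T_0)$ and $a_L(T_2)$ both exceed $a_L(T_1')$ and $a_L(T_3)$. Convolve $V_L$ with a narrow Gaussian. The result is bounded, strictly increasing and real-analytic. It is a sigmoid, because Gaussian convolution preserves the unimodality of $V_L'$ [12].

By the Proposition the four inequalities persist. For $T\in[T_1',T_3]$ the cusps of $V_L$ lie in its flat parts, at a positive distance from the bends. The slopes of the smoothed function at its cusps are therefore as small as we wish. ∎

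### 5.4 Small Sensitivity

For a fixed bounded function, this multiplicity cannot continue down to $a=0$.

**Theorem 6.** *A bounded sigmoid, symmetric or not, has exactly one asymptotic trajectory for every sufficiently small $a$.*

The proof is given in appendix B. After rescaling, small $a$ is the regime of steep functions considered in Ref. [6]. The uniqueness here is among all asymptotic trajectories, with no assumption of closeness to the solution for the step function.

## 6 Summary and Discussion

We have factorized the Rondo equation at a cusp into a first order operator and an operator with a positive inverse. This gave finite equations for all piece-wise linear sigmoid models, the closed form (15)–(16), and the forward expansion (20). A second factorization gave the identity (22).

The main consequence concerns the parameters of a jam. The delay $T$ determines the asymptotic trajectory of a sigmoid, but the sensitivity need not. Boundedness, analyticity and linear stability of both end states do not restore uniqueness.

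Two questions are not settled here. The first is whether symmetry restores uniqueness for every sigmoid. We have shown this for the symmetric model (14), and for bounded functions at small $a$. The second is which of the coexisting trajectories attract solutions of (1). Stability of the cusps concerns only the two homogeneous flows, and we make no claim about the dynamical stability of the fronts.

## Appendix

### A The delay determines the asymptotic trajectory

Fix $T$ as in the Proposition. The values of $v_B$ for which $W(u)-u$ has three sign changes form a bounded open interval $J$. For $v_B\in J$, the function $W$ has a Lipschitz constant $\theta<1$ on $(-\infty,C+\delta]$ and on $[F-\delta,\infty)$, for some $\delta>0$. We first study accelerating fronts from $C$ to $F$ alone. They satisfy
$$u(t)=\int_0^1\!\!\int_0^\infty e^{-r}\,W\big(u(t+x-r/\rho)\big)\,dr\,dx. \tag{A1}$$

*Comparison.* Suppose two fronts have $\rho_1\le\rho_2$ and $v_{B,1}\le v_{B,2}$. We show by the sliding method [13] that they coincide. Since $u_2$ is nondecreasing, it is a supersolution of (A1) with the first set of parameters. Let $I$ be the compact interval on which $C_1+\delta\le u_1\le F_1-\delta$.

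If a translate of $u_2$ lies above $u_1$ on $I$, then it does so everywhere. Indeed, wherever $u_1>u_2$, both values lie in one of the two half-lines above. Thus (A1) gives $\sup(u_1-u_2)_+\le\theta\sup(u_1-u_2)_+$.

Since $C_2<S_1<F_1\le F_2$, we can slide $u_2$ until $u_2\ge u_1$ with equality at some $t_0\in I$. Equality in (A1) forces $v_{B,1}=v_{B,2}$, and $W(u_1)=W(u_2)$ up to time $t_0+1$. This function is not constant there, so also $\rho_1=\rho_2$.

If its value at $t_0+1$ is $F$, it remains $F$ for both fronts. Otherwise the value lies in $(C,F)$, where $W$ is strictly increasing. The fronts then touch again at $t_0+1$, and we repeat the argument. In either case $W(u_1)\equiv W(u_2)$, and hence $u_1\equiv u_2$.

*Bounds and limits.* On a front we have $w/\rho+u\ge W(u)$ and $w\le F-C$. We also have $u-W(u)\le u-v\le\rho(F-C)/2$. Hence, with maxima over $[C,F]$,
$$\frac{2\max(u-W(u))}{F-C}\le\rho\le\frac{F-C}{\max(W(u)-u)}. \tag{A2}$$
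Consider a sequence of fronts with converging parameters, the limit of $v_B$ lying in $J$. Translate them so that $u(0)$ is the midpoint of $(C,S)$, and alternatively the midpoint of $(S,F)$. Subsequences converge to nondecreasing solutions between zeros of $W(u)-u$.

If neither limit joined $C$ to $F$, one would join $C$ to $S$ and the other $S$ to $F$. Lemma 1 excludes this. So the limiting parameters also carry a front.

*Existence.* For small $\varepsilon>0$ set $v=F$ on $t>0$ and $v(0)=F-\varepsilon$, and solve (3) backward. Let $O$ be the set of $\rho$ for which $v$ reaches $C$ with $y>0$ on the whole closed interval traversed.

The set $O$ is open. It contains all large $\rho$, because on times of order $1/\rho$ we have $u\to F$ and $F-v\sim\varepsilon e^{-\rho t}$. It contains no small $\rho$, because $u-W(u)\le u-v\le\rho(F-C)/2+\varepsilon$ along these solutions.

Let $\rho_\varepsilon=\inf O$, so that $\rho_\varepsilon\notin O$. Take $\rho_i\downarrow\rho_\varepsilon$ in $O$, and let $t_i$ be the times at which $v=C$. There are two cases.

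If a subsequence of $t_i$ converges, the solution for $\rho_\varepsilon$ reaches $C$ monotonically. It has $y=0$ at that moment, since $e^{\rho t}y$ is nondecreasing and $\rho_\varepsilon\notin O$. Then $W(u)=C$ there, so $W=C$ between $C$ and this value of $u$. The solution continues backward as $v\equiv C$.

If $t_i\to-\infty$, the solution for $\rho_\varepsilon$ is monotone and tends backward to $C$ or to $S$. Suppose the limit is $S$. Then Lemma 1 gives $\rho_\varepsilon<2$. Translate the solutions for $\rho_i$ to the time at which $v=(C+S)/2$. A subsequence converges on a right half-line to a nondecreasing solution that does not exceed $S$. Lemma 1 then gives $\rho_\varepsilon>2$, a contradiction.

In both cases we have a monotone solution on $t\le0$ from $C$ to $F-\varepsilon$. It still satisfies $w/\rho+u\ge W(u)$, so $\rho_\varepsilon$ stays in a compact subset of $(0,\infty)$. As $\varepsilon\to0$, the time from any fixed level to $t=0$ tends to infinity. The limiting argument above then produces a front.

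*Matching.* Each $v_B\in J$ thus has exactly one value $\rho_{\rm acc}(v_B)$ with an accelerating front. By comparison this function is strictly decreasing. By (A2), the limiting argument and uniqueness, it is continuous jointly in $v_B$, $T$ and $V$. Reflection gives a strictly increasing continuous function $\rho_{\rm dec}(v_B)$.

Let $v_B$ tend to the upper end of $J$. In the limit $W(u)\ge u$ for all $u\le F$. By (A2) and its reflection, $\rho_{\rm acc}$ stays bounded and $\rho_{\rm dec}$ stays away from zero. Translate the fronts to a point where $W(u)-u$ is maximal, and pass to the limit. Lemma 1 gives
$$\limsup\rho_{\rm acc}<2<\liminf\rho_{\rm dec}.$$
At the lower end of $J$ the order is reversed. The two graphs therefore cross exactly once. The crossing is strict, so it depends continuously on $T$ and $V$. ∎

### B Uniqueness for small sensitivity

We prove Theorem 6. Existence follows from the Proposition, (9) and $a(T)\le10/T$.

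Normalize $V(-\infty)=0$ and $V(\infty)=1$, with the inflection point at zero. In this appendix time and length are measured in units of $1/a$. Write $h$ for the headway, $U$ for the velocity, $g=V(h/a)$ and $\beta=\rho v_B$. Then
$$U'+U=g,\qquad h=\beta+\int_0^\rho U(t+x)\,dx,\qquad h'+h=\beta+\int_0^\rho g(t+x)\,dx. \tag{B1}$$

*Every trajectory approaches that of the step function.* Let $a\to0$, so that $T>1/a\to\infty$. The slopes of $V$ at the cusps are below $1/T$. By convexity and concavity the cusp velocities therefore tend to $0$ and $1$. The cusps lie on opposite sides of zero, so along a subsequence $\rho$ and $\beta$ converge, with $-\rho\le\beta\le0$. By reflection we may assume that $\beta+\rho>0$ in the limit.

Translate the accelerating front to a fixed level $h\in(0,\beta+\rho)$, and pass to a monotone limit of (B1). In the limit $g=1$ where $h>0$, and $g=0$ where $h<0$. The function $h$ cannot be positive everywhere, since it would then equal $\beta+\rho$. Place its last zero at $t=0$.

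From $U\le(h-\beta)/\rho$ we get $U'(0+)\ge1+\beta/\rho>0$. Hence $h'(0)=U(\rho)-U(0)>0$. Thus $g$ is the unit step and $\beta<0$. The same argument now applies to the decelerating front.

The condition $h(0)=0$ for the two fronts reads
$$\beta+\rho-(1-e^{-\rho})=0,\qquad \beta+(1-e^{-\rho})=0.$$
Therefore $\rho\to\rho_0$ and $\beta\to-\rho_0/2$. The headways converge locally in $C^1$.

*Two trajectories cannot coexist.* Suppose that for a sequence $a\to0$ there are two. By the Proposition they have different $\rho$, so $d=|\beta_2-\beta_1|+|\rho_2-\rho_1|>0$. Let all four fronts cross $h=0$ at $t=0$. For two fronts of the same direction put
$$\xi=h_2-h_1,\qquad G=\sup_t\int_t^{t+1}|g_2-g_1|.$$
By (B1), $\|\xi\|_\infty+\|\xi'\|_\infty\le K(d+G)$.

Fix a small $\delta>0$. For $|t|\ge\delta$, both headways have the same sign and stay away from zero. The slope of $V(\cdot/a)$ between them tends to zero, because $V'$ is integrable and monotone in each tail, so that $xV'(x)\to0$.

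For $|t|\le\delta$ we have $|\xi|\le\delta\|\xi'\|_\infty$, and $|h_1'|$ is bounded below near zero. So $h_2(t)$ lies between $h_1(t-\sigma)$ and $h_1(t+\sigma)$, with $\sigma=K\delta\|\xi'\|_\infty$. Since $g_1$ is monotone with variation at most one, $\int_{-\delta}^\delta|g_2-g_1|\le2\sigma$.

Together these give $G\le(K\delta+o(1))(d+G)$. As $\delta$ is arbitrary, $G=o(d)$.

Finally, (B1) gives
$$0=h(0)=\beta+\int_{-\infty}^0e^t\int_0^\rho g(t+x)\,dx\,dt.$$
Subtracting this relation for the two accelerating fronts, and for the two decelerating fronts, we obtain
$$\beta_2-\beta_1+(1-e^{-\rho_0})(\rho_2-\rho_1)=o(d),\qquad \beta_2-\beta_1+e^{-\rho_0}(\rho_2-\rho_1)=o(d).$$
Since $e^{-\rho_0}\ne1/2$, it follows that $d=o(d)$, a contradiction. ∎

## References

[1] M. Bando, K. Hasebe, A. Nakayama, A. Shibata and Y. Sugiyama, Phys. Rev. E **51** (1995) 1035.

[2] T. S. Komatsu and S. Sasa, Phys. Rev. E **52** (1995) 5574.

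[3] I. Gasser, G. Sirito and B. Werner, Physica D **197** (2004) 222.

[4] Y. Sugiyama and H. Yamada, Phys. Rev. E **55** (1997) 7749; arXiv:patt-sol/9606001.

[5] K. Nakanishi, K. Itoh, Y. Igarashi and M. Bando, *Solvable Optimal Velocity Models and Asymptotic Trajectory*, Phys. Rev. E **55** (1997) 6519; arXiv:patt-sol/9610009.

[6] K. Ikeda and T. Miyaji, *Rigorous Construction of Stop-and-Go Waves in the Optimal Velocity Model via a Difference-Differential Equation*, arXiv:2605.15629.

[7] M. Bando, K. Hasebe, K. Nakanishi and A. Nakayama, Phys. Rev. E **58** (1998) 5429.

[8] G. B. Ermentrout and J. B. McLeod, Proc. Roy. Soc. Edinburgh A **123** (1993) 461.

[9] X. Chen, Adv. Differential Equations **2** (1997) 125.

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971, Chapter XII.

[11] H. U. Gerber and E. S. W. Shiu, N. Am. Actuar. J. **2** (1998) 48.

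[12] I. A. Ibragimov, Theory Probab. Appl. **1** (1956) 255.

[13] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22** (1991) 1.
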